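# A canonical nonlinear Markov process: martingales of maximal entropy and Abreu's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abedi, Bechtold and Rehmeier showed that the solutions of one parabolic PDE can be the time marginals of a continuum of nonlinear Markov processes. They asked which of these processes should take the place of Brownian motion. We answer with an entropy principle. For large classes of marginal curves, in every dimension, exactly one continuous martingale with the given marginals has least entropy relative to Brownian motion. It is a strong Markov diffusion. Its diffusion matrix is the inverse Hessian of a convex function solving a weighted form of Abreu's equation from toric Kähler geometry. Along a solution flow, the minimizers form a nonlinear Markov process. For the heat equation the principle selects Brownian motion. For the Barenblatt solutions of the porous medium and $p$-Laplace equations in dimension $d\ge2$ it selects a new, anisotropic process. It also applies to non-radial solutions with a regular convex front, to fast diffusion, and to positive solutions of general conservation laws on the torus.

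## 1. Introduction

The heat equation has a distinguished probabilistic counterpart. Its fundamental solutions are the transition densities of Brownian motion, and transition densities determine a classical Markov process. For nonlinear equations such as
$$\partial_tu=\Delta u^m\qquad\text{or}\qquad \partial_tu=\nabla\cdot(|\nabla u|^{p-2}\nabla u),$$
McKean [McK] proposed a wider notion of Markov process, which Rehmeier and Röckner developed in [RR]. Such processes have since been constructed for many equations [RR, BRR, BLR]. Each construction begins by writing the PDE as a Fokker–Planck equation, and this involves a choice.

**The selection problem.** Abedi, Bechtold and Rehmeier [ABR] proved that the choice matters: a continuum of nonlinear Markov processes can have the same marginals. They left open the problem of finding a probabilistic criterion that singles out one of them as the analogue of Brownian motion [ABR, Sections 1 and 7.3].

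On the line, the martingale and strong Markov properties essentially settle the matter [Ke, Lo], and Dupire's formula [Du] gives the diffusion coefficient. For $d\ge2$ they do not. The equation $\partial_tu=\frac12\partial_{ij}(a^{ij}u)$ is one condition on $d(d+1)/2$ unknown functions. Even the marginals of planar Brownian motion are shared by another continuous strong Markov martingale [PRS].

**An entropy principle.** Let $\mu=(\mu_t)_{t\ge0}$ be a curve of probability measures on $\mathbb R^d$ or $\mathbb T^d$. Let $\mathcal M(\mu)$ be the set of laws of continuous processes $X$ with marginals $\mu$ such that $X-X_0$ is a local martingale. On the torus this refers to a continuous lift of $X$. Write the Lebesgue decomposition of the quadratic variation as $d[X]_r=\Sigma_r\,dr+d[X]^{\rm s}_r$. Put $H(\Sigma)=\operatorname{tr}\Sigma-\log\det\Sigma-d\ge0$ and
$$\mathcal H_{s,t}(P)=\frac12\,\mathbb E_P\Big[\int_s^tH(\Sigma_r)\,dr+\operatorname{tr}\big([X]^{\rm s}_t-[X]^{\rm s}_s\big)\Big].\tag{1.1}$$
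This is Gantert's expression for the specific entropy of a martingale relative to Brownian motion [Ga, BB]. We take it as the definition. For square-integrable martingales on $\mathbb R^d$ the trace terms are fixed by the marginals. Minimizing (1.1) then means maximizing $\mathbb E\int\log\det\Sigma_r\,dr$, the Gaussian entropy of the infinitesimal increments.

**List of main results.** We work with three types of *admissible* curves $\mu_t=u(t,x)\,dx$, defined in Section 2:

- (W) positive densities on $\mathbb R^d$ whose tails increase in time;
- (B) densities on $\mathbb R^d$ with a bounded convex support and a nondegenerate front;
- (T) positive Lipschitz densities on $\mathbb T^d$.

No symmetry is assumed.

**(i)** (Sections 3 and 4.) The entropy principle has exactly one solution.

**Theorem 1.1.** *Let $d\ge1$ and let $\mu$ be admissible. Exactly one $P^\mu\in\mathcal M(\mu)$ minimizes $\mathcal H_{s,t}$ for all $0<s<t$. It is strong Markov at positive stopping times. It is the unique solution law with marginals $\mu$ of*
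$$dX_t=a(t,X_t)^{1/2}dW_t,\qquad a(t,\cdot)=(D^2\psi_t)^{-1},\tag{1.2}$$
*where $\psi_t$ is a convex $C^2$ function on $\{u(t,\cdot)>0\}$ that solves*
$$\partial_{ij}\big(u\,(D^2\psi_t)^{-1}_{ij}\big)=2\,\partial_tu.\tag{1.3}$$
*Moreover, $\mathcal H_{s,t}(P^\mu)<\infty$, and every $P\in\mathcal M(\mu)$ satisfies*
$$\mathcal H_{s,t}(P)\ge\mathcal H_{s,t}(P^\mu)+\frac12\,\mathbb E_P\int_s^tH\big(a(r,X_r)^{-1}\Sigma_r\big)\,dr.\tag{1.4}$$

The competitors need not be Markov, and their quadratic variation need not be absolutely continuous.

**(ii)** (Section 4.) The marginals alone therefore determine a nonlinear Markov process.

**Corollary 1.2.** *Let $\{\mu^\zeta\}_{\zeta\in\mathcal P_0}$ be admissible curves with $\mu_0^\zeta=\zeta$, $\mu_s^\zeta\in\mathcal P_0$ and $\mu^\zeta_{s+t}=\mu_t^{\mu_s^\zeta}$. Then $\{P^{\mu^\zeta}\}_{\zeta\in\mathcal P_0}$ is a nonlinear Markov process.*

**(iii)** (Sections 5–7.) For the heat equation the minimizer is Brownian motion. For the Barenblatt solutions on the line it is the pure-diffusion process of [ABR]. For $d\ge2$ it differs from every process in [ABR] and from the $p$-Brownian motion of [BRR]. On the torus we obtain a canonical martingale for the $p$-Laplace equation from every initial density bounded above and away from zero.

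**Details and earlier work.** Entropy minimization among martingales goes back to [AFHS]. Variational principles that select a martingale between *two* marginals are studied in [BBHK, BWZ, Ba]. For a full family of marginals in $\mathbb R^d$, [PRS] constructs a martingale diffusion after Gaussian regularization, but does not characterize it. We know of no earlier proof that the entropy minimizer is unique and a diffusion when $d\ge2$ and all marginals are prescribed.

For constant $u$, (1.3) is Abreu's equation for the scalar curvature of a toric Kähler metric [Ab]. Its variational structure is due to Donaldson [D1, D2], whose stability condition corresponds here to strict increase in convex order. The equation has been solved on the torus for constant $u$ [FS], and on Delzant polytopes under uniform stability [CC]. Interior estimates on polytopes, also with positive weights, are in [CHLS, LLS]. For self-similar $u$, solutions of (1.3) come from moment measures [CK] and the associated Stein kernels [Fa].

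We borrow the interior regularity scheme of Trudinger and Wang [TW] and the barrier idea of [D2]. The new analytic difficulty is that the weight $u$ vanishes at a free boundary or at infinity, where $\partial_tu/u$ is unbounded and the behaviour of $\psi$ is not prescribed. We must show that $\psi$ has no Pogorelov-type singularity and that no diffusion concentrates on the free boundary. This is Theorem 3.3.

The result does not cover every solution on $\mathbb R^d$. A martingale can exist only if the marginals increase in convex order, and our proof also uses convexity of the support and conditions on the tails. Non-convex fronts remain open.

**Organization of the paper.** Section 2 contains preliminaries. Section 3 solves (1.3), and Section 4 proves the main results. Sections 5, 6 and 7 treat the heat, porous medium and $p$-Laplace equations.

**Notation.** We sum over repeated indices and write $A:B=\operatorname{tr}(AB)$, $a(\xi,\xi')=a^{ij}\xi_i\xi'_j$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The ball of radius $r$ about the origin is $B_r$. The constants $c,C>0$ may change from line to line.

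## 2. Preliminaries on marginals and nonlinear Markov processes

### 2.1. Admissible curves

Let $\mu$ be weakly continuous on $[0,\infty)$, with $\mu_t=u(t,x)\,dx$ for $t>0$ and $u$ continuous. Set $G=\{u>0\}$ and $\Omega_t=\{u(t,\cdot)>0\}$. Let $f_t=2\partial_tu(t,\cdot)$ on $\Omega_t$ and $f_t=0$ elsewhere.

**Definition 2.1.** A curve on $\mathbb T^d$ is *admissible*, of type (T), if $u$ is positive and locally Lipschitz on $(0,\infty)\times\mathbb T^d$, and $\partial_tu=\nabla\cdot J$ with $J\in L^1((0,T)\times\mathbb T^d)$ for all $T$.

A curve on $\mathbb R^d$ is *admissible* if $u\in C^1(G)$ and the following hold.

**(A1)** There is a continuous positive definite matrix field $a_0$ on $G$ such that $\partial_{ij}(ua_0^{ij})=f_t$ in $\mathcal D'(\mathbb R^d)$ for each $t>0$. The integral $\int u(\operatorname{tr}a_0+|\log\det a_0|)\,dx$ is locally bounded in $t>0$, and $\int_0^T\!\int u\operatorname{tr}a_0<\infty$ for all $T$.

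**(A2)** Each positive time lies in the interior of a compact interval $I\subset(0,\infty)$ with the following property. There are a constant $K$ and a compact convex set $E$, with an interior point $z$, such that $E\subset\Omega_t$ and $f_t\ge0$ off $E$ for all $t\in I$. In addition, one of the following holds throughout $I$:

- **(W)** $\Omega_t=\mathbb R^d$ and $u\le K\langle x\rangle^{-d-2}$.
- **(B)** $\Omega_t\subset B_K$ is convex, and $u=v^\gamma$ for some $\gamma>0$ and a $K$-Lipschitz function $v\ge0$ on $I\times\mathbb R^d$. Moreover, $(x-z)\cdot\nabla v\le-1/K$ on $\Omega_t\setminus E$.

Condition (A1) asks for *some* nondegenerate drift-free Fokker–Planck interpretation. The process $P^\mu$ will not depend on it.

Put $\delta=\operatorname{dist}(x,\Omega_t^c)$. In case (B), integration along rays from $z$ gives
$$c\,\delta\le v\le K\delta.\tag{2.1}$$
Hence $v^{\gamma-1}$ is integrable on $\Omega_t$, uniformly in $t\in I$. It follows that $f_t,\nabla u\in L^1(\mathbb R^d)$ and that $u$ is weakly differentiable in $(t,x)$.

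### 2.2. Diffusion coefficients with given marginals

Let $\mathcal S(f)$ be the set of finite positive semidefinite matrix measures $m$ with $\partial_{ij}m^{ij}=f$ in distributions.

**Lemma 2.2.** *Let $\Omega\subset\mathbb R^d$ be open and convex. Let $f\in L^1_{\rm loc}(\mathbb R^d)$ vanish off $\Omega$ and be nonnegative off a compact subset of $\Omega$. Let $m\in\mathcal S(f)$.*

1. *We have $\langle x\rangle^2f\in L^1$, and $\int D^2g:dm=\int fg$ for every $g\in C^2$ with bounded Hessian.*
2. *If $\psi$ is convex and Lipschitz on $\mathbb R^d$ and $C^2$ on an open set $O$, then $\int_OD^2\psi:dm\le\int f\psi$.*
3. *If $\psi\in C^2(\Omega)$ is convex, then $\int_\Omega D^2\psi:dm\le\int f\psi$.*

*Proof.* (1) Multiply $g$ by a cutoff $\eta(x/N)$. The Hessians of these products are uniformly bounded. The choice $g=\langle x\rangle^2$ and Fatou's lemma give the integrability. Dominated convergence gives the identity.

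(2) Apply (1) to mollifications of $\psi$ and use Fatou's lemma.

(3) Let $E'\subset\Omega$ be compact and contain $\{f<0\}$. The supremum $\tilde\psi$ of the tangent planes of $\psi$ at points of $E'$ is convex and Lipschitz. It is at most $\psi$ and equals $\psi$ on $E'$, so $\int f\tilde\psi\le\int f\psi$. Apply (2) and let $E'\uparrow\Omega$. ∎

### 2.3. Nonlinear Markov processes

Following [RR, ABR], a family $\{P^\zeta\}_{\zeta\in\mathcal P_0}$ of path laws with marginals $\mu^\zeta_t\in\mathcal P_0$ and $\mu_0^\zeta=\zeta$ is a *nonlinear Markov process* if
$$P^\zeta(X_{s+t}\in\cdot\mid\mathcal F_s)=P^{\mu_s^\zeta,X_s}(X_t\in\cdot)\qquad P^\zeta\text{-a.s.},\quad s,t\ge0.$$
Here $(\mathcal F_s)$ is the canonical filtration and $P^{\zeta,x}$ is $P^\zeta$ conditioned on $X_0=x$.

## 3. The weighted Abreu equation

### 3.1. Identities and an interior estimate

For $u>0$ and $D^2\psi>0$ write
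$$a=(D^2\psi)^{-1},\qquad U=(\det D^2\psi)\,a,\qquad w=u\det a,\qquad \sigma=ua=wU.$$
The cofactor matrix $U$ is divergence free. Hence $\partial_{ij}\sigma^{ij}=f$ is equivalent to the system
$$\det D^2\psi=u/w,\qquad U^{ij}w_{ij}=f.\tag{3.1}$$
For a smooth solution put
$$V=-\log u,\quad A=f/u,\quad F=-\log w,\quad y=\nabla\psi,\quad \varphi=x\cdot y-\psi.$$
Define $L=a^{ij}\partial_{ij}$ and $\bar L=L-a(\nabla F,\nabla\,\cdot\,)$. Differentiating $\log\det D^2\psi=F-V$ gives $Ly=\nabla(F-V)$. Also $L\psi=d$ and $Lw=Aw$. For smooth $\Theta$ it follows that
$$\bar LF=-A,\qquad \bar L\varphi=d-x\cdot\nabla V,\qquad \bar L\,\Theta(y)=D^2\Theta(y):D^2\psi-\nabla\Theta(y)\cdot\nabla V.\tag{3.2}$$
If $h>0$ is smooth, then
$$Ah\le Lh\quad\text{at every interior maximum point of }w/h.\tag{3.3}$$

We use three classical results. Suppose that $\det D^2\psi$ lies between two positive constants on a bounded convex domain and that $\psi$ is affine on its boundary.

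- The function $\psi$ is strictly convex [C1].
- Bounded solutions of $U^{ij}w_{ij}=f$ with $f\in L^\infty$ are locally Hölder continuous [CG, TW].
- If $\det D^2\psi$ is locally Hölder continuous, so is $D^2\psi$ [C2].

The corresponding interior estimates depend only on the stated bounds, the dimension, and the inradius and diameter of the domain.

**Lemma 3.1.** *Let $(\psi,w)$ be a smooth solution of (3.1) near the closure of $S=\{\psi<\ell\}$, where $\ell$ is affine. Suppose that $\operatorname{diam}S\le\Lambda$, that $|\nabla(\psi-\ell)|$, $|V|$, $|\nabla V|$, $|A|$ and $w$ are at most $\Lambda$ on $S$, and that $(\ell-\psi)(x_0)\ge1/\Lambda$. Then, on the ball of radius $1/C$ about $x_0$,*
$$C^{-1}\le D^2\psi\le C,\qquad\|D^2\psi\|_{C^\alpha}+\|w\|_{C^{1,\alpha}}\le C,$$
*where $C$ and $\alpha>0$ depend only on $d$ and $\Lambda$.*

*Proof.* Take $\ell=0$ and $\eta=-\psi$. As in [TW], consider $Z=F+d\log\eta+|y|^2/2$. It has an interior maximum in $S$, at which $\nabla F=d\,y/\eta-D^2\psi\,y$. Substitute this into
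$$LZ=-A+a(\nabla F,\nabla F)-\frac{d^2}{\eta}-\frac{d\,a(y,y)}{\eta^2}+\Delta\psi+y\cdot\nabla(F-V).$$
The terms $D^2\psi(y,y)$ cancel, and $a(y,y)$ receives the coefficient $(d^2-d)/\eta^2\ge0$. Thus
$$0\ge\Delta\psi-A-y\cdot\nabla V-d(d+|y|^2)/\eta.$$
So $\eta\Delta\psi\le C$ at the maximum, and there $e^Z=\eta^d\det D^2\psi\,e^{V+|y|^2/2}\le C$. Hence $w\ge c\eta^d$ on $S$.

On $\{\eta>1/(2\Lambda)\}$, the determinant $u/w$ therefore lies between two positive constants. The results quoted above bound $w$ in $C^\alpha$ and then $D^2\psi$ in $C^\alpha$ near $x_0$. The equation for $w$ is then uniformly elliptic with Hölder coefficients, and $W^{2,q}$ estimates finish the proof. ∎

### 3.2. The periodic case

For constant $u$ and smooth $f$, the following is due to Feng and Székelyhidi [FS].

**Proposition 3.2.** *Let $\kappa>0$. Let $u>0$ be Lipschitz and $f$ bounded, both periodic under a cubic lattice, and let $f$ have mean zero. There is exactly one periodic $\phi\in C^2$ of mean zero such that $\psi=\frac\kappa2|x|^2+\phi$ has positive definite Hessian and $\partial_{ij}\sigma^{ij}=f$ in distributions.*

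*The estimates of Lemma 3.1 hold everywhere, with constants depending only on $d$, $\kappa$, the period, $\|\log u\|_{W^{1,\infty}}$ and $\|f\|_\infty$. The solution is smooth wherever $u$ and $f$ are.*

*Proof.* Given two solutions, test the difference of the equations with $\phi-\tilde\phi$. This gives $\int u\,(a^{-1}:\tilde a+\tilde a^{-1}:a-2d)=0$. The integrand is nonnegative and vanishes only where $a=\tilde a$, which proves uniqueness.

Let the solution and data be smooth. Periodicity and $D^2\phi\ge-\kappa$ bound $\phi$ and $\nabla\phi$ in terms of $d$, $\kappa$ and the period. With $h=1+\phi-\min\phi$ we have $Lh=d-\kappa\operatorname{tr}a$. By (3.3), $\operatorname{tr}a\le C$ at a maximum point of $w/h$. Hence $w\le C$ everywhere. Lemma 3.1 now applies, and Schauder estimates bound all higher derivatives in terms of the data.

For smooth data, use the continuity method with right-hand sides $(1-\tau)\kappa^{-1}\Delta u+\tau f$, starting from $\phi=0$. The estimates give closedness. The linearization $g\mapsto-\partial_{ij}(ua^{ik}a^{jl}g_{kl})$ is elliptic and self-adjoint, and its kernel consists of the constants. This gives openness. General data follow by mollification, and local smoothness follows by bootstrapping (3.1). ∎

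### 3.3. The Euclidean case

**Theorem 3.3.** *Let $\mu$ be admissible on $\mathbb R^d$. For every $t>0$ there is $\psi_t\in C^2(\Omega_t)$ with $D^2\psi_t>0$, unique up to affine functions, such that*
$$u\,(D^2\psi_t)^{-1}dx\in\mathcal S(f_t),\qquad\int f_t\psi_t\le d.\tag{3.4}$$
*The field $a=(D^2\psi_t)^{-1}$ is continuous on $G$. In case (B), $|\nabla\psi_t|\to\infty$ at $\partial\Omega_t$.*

*Proof.* Fix $t\in I$ and drop it from the notation. Translate $z$ to the origin, fix $B_r\subset E$, and put $\sigma_0=ua_0$. Let
$$E_\rho=\{x\in\Omega:\delta(x)\ge\rho,\ |x|\le1/\rho\}.$$
By (2.1), as $t$ ranges over $I$ these sets stay in a compact subset of $G$. All constants below are independent of $t\in I$ and of the index $n$, once $n$ is large.

**Step 1** (Approximation on cubes). Let $\theta_n$ be a smooth mollifier supported in $B_{1/n}$. Let $\beta$ be a smooth probability density supported in $B_r$. We define data on $Q_n=(-R_n,R_n)^d$.

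In case (W), choose $R_n\ge n$ with $\int_{Q_n^c}\langle x\rangle|f*\theta_n|\le n^{-2}$, and set
$$u_n=u*\theta_n,\qquad f_n=f*\theta_n+\beta\int_{Q_n^c}f*\theta_n.$$
In case (B), take $R_n=R=2K+2$, write $Q=Q_n$, and set
$$u_n=u*\theta_n+n^{-1}e^{-n|x|^2},\qquad f_n=f*\theta_n.$$

In both cases $\int_{Q_n}f_n=0$, $\int_{Q_n}u_n\to1$ and $u_n\le C\langle x\rangle^{-d-2}$. On each $E_\rho$ the functions $\log u_n$, $\nabla\log u_n$ and $f_n/u_n$ are uniformly bounded. There is $\rho_1$ with $E\subset E_{2\rho_1}$, so $f_n\ge0$ off $E_{\rho_1}$.

Reflect the data evenly across the faces of $Q_n$, and apply Proposition 3.2 with period $4R_n$ and $\kappa=n/R_n$. By uniqueness, $\phi$ is even across each face. The solution $(\psi_n,w_n)$ is smooth in $Q_n$ and lies in $C^2\times C^1$ up to the boundary. On a face with outer normal $\nu$,
$$\partial_\nu\psi_n=n,\qquad\partial_\nu w_n=0,\qquad D^2\psi_n\,\nu=(\psi_n)_{\nu\nu}\,\nu.\tag{3.5}$$
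The map $\nabla\psi_n$ sends $\bar Q_n$ diffeomorphically onto $[-n,n]^d$, taking faces to faces. The divergence theorem, applied to $w_nU_n\nabla g-gU_n\nabla w_n$, gives
$$\int_{Q_n}\sigma_n:D^2g=\int_{Q_n}f_ng+\int_{\partial Q_n}\sigma_n^{\nu\nu}\,\partial_\nu g,\qquad g\in C^2(\bar Q_n).\tag{3.6}$$
Put $\Phi_n=\int_{\partial Q_n}\sigma_n^{\nu\nu}\ge0$.

**Step 2** (Energy estimate). Taking $g=\psi_n$ in (3.6) yields
$$\int_{Q_n}f_n\psi_n+n\Phi_n=d+o(1).\tag{3.7}$$
Now subtract from $\psi_n$ its tangent plane at $0$, so that $\psi_n\ge0=\psi_n(0)$. Its slope is $O(n)$, while $\int_{Q_n}xf_n=O(n^{-2})$ by Lemma 2.2(1). So (3.7) still holds.

Extend $\psi_n$ from $Q_n$ to a convex $O(n)$-Lipschitz function on $\mathbb R^d$. Lemma 2.2(2), applied to $\sigma_0*\theta_n\in\mathcal S(f*\theta_n)$, and the choice of $R_n$ give
$$\int_{Q_n}(\sigma_0*\theta_n):D^2\psi_n+n\Phi_n\le d+o(1).$$
Thus $\Phi_n\to0$ and $\int_{E_\rho}\Delta\psi_n\le C_\rho$. By convexity and the normalization,
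$$\psi_n+|\nabla\psi_n|\le C_\rho\quad\text{on }E_\rho.\tag{3.8}$$
If $g\in C^2$ is Lipschitz with bounded Hessian, then (3.6) and $\Phi_n\to0$ show that
$$\int_{Q_n}\sigma_n:D^2g\longrightarrow\int fg=\int\sigma_0:D^2g.\tag{3.9}$$

In Steps 3–5 we omit the index $n$ from $\psi$, $w$ and the quantities of Section 3.1.

**Step 3** (Upper bound for $w$). With $g=\langle x\rangle$, (3.9) gives $\int_{B_r}\operatorname{tr}a\le C$. For a unit vector $e$ we have $\psi_{ee}\,a(e,e)\ge1$. By Cauchy–Schwarz, $\int_{B_r}\psi_{ee}\ge c$. So the convex hull of $\nabla\psi(B_r)$ has width at least $c$ in every direction. By John's theorem it contains a ball of fixed radius $2\varepsilon$, with a bounded centre $\xi_n$. Taking the supremum of tangent planes over $B_r$ gives
$$\psi(x)-\xi_n\cdot x\ge2\varepsilon|x|-C.\tag{3.10}$$

Let $h=\psi-\xi_n\cdot x-\varepsilon\langle x\rangle+C$, with $C$ so large that $h\ge1$. On a face, $\partial_\nu\psi$ takes its largest value on $\bar Q_n$, which is at least $\xi_n\cdot\nu+2\varepsilon$. Hence $\partial_\nu h>0=\partial_\nu w$ there, and $w/h$ attains its maximum in the interior. At that point, (3.3) gives
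$$\varepsilon\,a:D^2\langle x\rangle\le d-Ah\le C,$$
because $A\ge0$ off $E_{\rho_1}$ and $Ah$ is bounded on $E_{\rho_1}$. Since $\det D^2\langle x\rangle=\langle x\rangle^{-d-2}$, the arithmetic–geometric mean inequality gives $w\le Cu_n\langle x\rangle^{d+2}\le C$ at that point. Therefore
$$w\le Ch\quad\text{on }Q_n.\tag{3.11}$$

In case (W), (3.8) and (3.10) place every compact set well inside uniformly bounded sublevel sets of $\psi-\xi_n\cdot x$. Lemma 3.1 then gives locally uniform estimates. The next two steps obtain these estimates in case (B).

**Step 4** (Behaviour at the free boundary). Assume (B) and put $q=x\cdot\nabla V$. We claim that, after decreasing $\rho_1$,
$$|A|+|\nabla V|+\frac1{\delta+1/n}\le Cq\quad\text{and}\quad q\ge2d\qquad\text{on }Q\setminus E_{\rho_1}.\tag{3.12}$$
Off $E$, assumption (B) gives, almost everywhere,
$$|f|+|\nabla u|\le-C\,x\cdot\nabla u,\qquad u\le-C\delta\,x\cdot\nabla u.$$
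Mollification changes $x$ and $\delta$ by at most $1/n$. The error caused by $x$ is absorbed by the bound on $|\nabla u|$. So the mollified functions satisfy the same inequalities off $E_{\rho_1}$, with $\delta+1/n$ in place of $\delta$. The Gaussian term satisfies them too, with $f=0$. Adding gives the first part of (3.12), and the second follows for small $\rho_1$.

Since $0\le\psi\le C$ on $B_r$, $\psi\ge0=\psi(0)$ and $Q$ is bounded, convexity gives
$$\psi\le C|y|,\qquad\max(0,\,r|y|-C)\le\varphi\le C|y|.\tag{3.13}$$

Let $b$ be a convex function on $\mathbb R^d$ with $b\le C$ on $E_{\rho_1}$. Suppose that its subgradients $\xi$ at $x$ satisfy $|\xi|\le\lambda/(\delta(x)+1/n)$. By (3.12) we can fix $\lambda>0$ so small that $|x||\xi|\le q/4$ and $|\xi|\le q$ on $Q\setminus E_{\rho_1}$. Consider
$$Z=F-\Lambda\varphi+\langle y\rangle+b.$$

*Claim: for every sufficiently large fixed $\Lambda$, if $Z$ attains its maximum over $\bar Q$ in $Q$, then $Z\le C$.*

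Replace $b$ by a supporting affine function at the maximum point, with slope $\xi$. The point remains a maximum. There
$$\nabla F=D^2\psi\,\big(\Lambda x-y/\langle y\rangle\big)-\xi,$$
so $\bar L(\xi\cdot x)=-a(\nabla F,\xi)\ge-\Lambda|x||\xi|-|\xi|$. By (3.2),
$$0\ge-A+\Lambda(q-d)+\langle y\rangle^{-3}\Delta\psi-|\nabla V|-\Lambda|x||\xi|-|\xi|.$$
Off $E_{\rho_1}$, the right side is at least $(\Lambda/4-C)q>0$. So the point lies in $E_{\rho_1}$. There the same inequality and (3.8) give $\Delta\psi\le C$. Hence $F=\log\det D^2\psi+V\le C$ at that point, and the claim follows.

First take $b=0$ and such a $\Lambda$ with $\Lambda R>1$. On the faces, (3.5) gives $\partial_\nu Z\le\psi_{\nu\nu}(1-\Lambda R)<0$. So the claim applies, and
$$F-\Lambda\varphi+\langle y\rangle\le C,\qquad\text{in particular}\qquad w\ge ce^{-C|y|}\quad\text{on }\bar Q.\tag{3.14}$$

Next we show that $|y|$ is large on $\partial Q$. On a face, $\sigma^{\nu\nu}=wU^{\nu\nu}$, and $U^{\nu\nu}$ is the Jacobian of the restriction of $\nabla\psi$ to that face. The image $Y=\nabla\psi(Q)$ is a cube of side $2n$ containing $0$. By (3.14),
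$$\Phi_n\ge c\int_{\partial Y}e^{-C|y|}\ge c\,e^{-C\operatorname{dist}(0,\partial Y)}.$$
Since $\Phi_n\to0$, (3.13) shows that $\min_{\partial Q}\varphi\to\infty$.

Now fix $\tau\in(0,1)$. Let $\tilde\delta$ be the signed distance to $\partial\Omega$, positive inside. It is concave because $\Omega$ is convex. Define $b_\tau=-\lambda\log(\tilde\delta+\tau)$ where $\tilde\delta\ge0$, and $b_\tau=-\lambda(\log\tau+\tilde\delta/\tau)$ elsewhere. For $n\ge1/\tau$ this is an allowed choice of $b$.

Use $b_\tau$ and $2\Lambda$ in the definition of $Z$. On $\partial Q$, (3.14) gives $Z\le C-\Lambda\varphi+\sup_Qb_\tau$, which tends to $-\infty$. Together with the claim, this shows that $Z\le C$ for large $n$, with $C$ independent of $\tau$. Thus $b_\tau\le C+\log w+2\Lambda\varphi$. Combining this with (3.11), (3.13) and (3.14), we obtain
$$|F|+\log\frac1{\delta+\tau}\le C(1+|y|)\quad\text{on }\Omega,\qquad n\ge n(\tau).\tag{3.15}$$

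**Step 5** (Sublevel sets stay away from the free boundary). Assume (B). Let $x_0\in E_\rho$, and let $\ell$ be the tangent plane of $\psi$ at $x_0$. We claim that $\{\psi<\ell+\tau\}\subset E_\tau$ for some $\tau=\tau(\rho)$ and all large $n$.

Otherwise this convex set contains a point $x_1\in\Omega$ with $\delta(x_1)\le\tau$. Put $x_2=(1-\tau)x_1+\tau x_0$. By convexity and (3.8), $0\le\psi-\ell\le C_\rho\tau$ on the ball of radius $\tau\rho/2$ about $x_2$. Hence $|\nabla\psi(x_2)|\le C_\rho$. But $\delta(x_2)\le C\tau$, which contradicts (3.15) for small $\tau$. So Lemma 3.1 applies at $x_0$.

**Step 6** (Passage to the limit). In both cases, a subsequence of $(\psi_n,w_n)$ converges in $C^2_{\rm loc}(\Omega)\times C^1_{\rm loc}(\Omega)$. The limit $(\psi,w)$ obeys the estimates of Lemma 3.1 on each $E_\rho$. In $\mathcal D'(\Omega)$ it satisfies
$$\nabla\cdot\sigma=-\sigma\nabla F,\qquad\nabla\cdot(\sigma\nabla F)=-f.\tag{3.16}$$
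Apply Fatou's lemma to (3.7), and to (3.9) with $g=N^2\langle x/N\rangle$. Letting $N\to\infty$, we get
$$\int f\psi\le d,\qquad\int_\Omega\operatorname{tr}\sigma\le\int\operatorname{tr}\sigma_0.\tag{3.17}$$
This proves (3.4) in case (W).

In case (B), (3.15) and (2.1) give
$$|F|+\log(1/v)\le C(1+|y|)\quad\text{on }\Omega.\tag{3.18}$$
In particular, $|y|\to\infty$ at $\partial\Omega$. It remains to extend the equation across $\partial\Omega$.

Let $\eta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Put $\chi=\eta(y/N)\in C^1_c(\Omega)$ and
$$\Xi=\sigma\nabla\chi=N^{-1}u\,\nabla\eta(y/N).$$
For $g\in C_c^\infty(\mathbb R^d)$, integration by parts using (3.16) gives
$$\int\chi\,(\sigma:D^2g-fg)=\int(F-1)\,\Xi\cdot\nabla g+\int Fg\,\nabla\cdot\Xi.$$
On the support of $\Xi$ we have $N\le|y|\le2N$ and $|F|\le CN$. So the right side is at most
$$C_g\int_{N\le|y|\le2N}\big(u+|\nabla u|+N^{-1}u\,\Delta\psi\big)$$
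in absolute value. The first two terms tend to zero as $N\to\infty$.

For the third, put $Y_N=y/(N^2+|y|^2)^{1/2}$. Then $\nabla\cdot Y_N\ge0$, and $\nabla\cdot Y_N\ge c\,\Delta\psi/N$ where $|y|\le2N$. Testing with $(u-\varepsilon)_+$ and letting $\varepsilon\to0$ gives
$$\int u\,\nabla\cdot Y_N\le\int|\nabla u||Y_N|,$$
which tends to zero by dominated convergence. Hence $\sigma\,dx\in\mathcal S(f)$.

**Step 7** (Uniqueness and continuity). Suppose that $\psi$ and $\tilde\psi$ both satisfy (3.4). Lemma 2.2(3) gives $\int u\,(a^{-1}:\tilde a+\tilde a^{-1}:a)\le2d$, so $a=\tilde a$.

Let $t_k\to t$ in $I$. The estimates are uniform in time, so a subsequence of $(\psi_{t_k},w_{t_k})$ converges in $C^2_{\rm loc}(\Omega_t)\times C^1_{\rm loc}(\Omega_t)$. The limit satisfies (3.16), and also (3.18) in case (B). By Fatou's lemma it satisfies $\sigma\in L^1$ and $\int f_t\psi\le d$. The argument of Step 6 then gives (3.4). By uniqueness the limit has the same Hessian as $\psi_t$. So $a$ is continuous on $G$. ∎

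## 4. From the marginals to one nonlinear Markov process

### 4.1. Step (1): From the marginals to a diffusion coefficient

On $\mathbb R^d$, take $a$ from Theorem 3.3 and set $a=0$ off $G$.

On $\mathbb T^d$, apply Proposition 3.2 with $\kappa=1$ to $(u(t,\cdot),f_t)$ for almost every $t$, and set $a=(\mathrm{Id}+D^2\phi_t)^{-1}$. Set $a=\mathrm{Id}$ at the remaining times, at which (1.3) is not asserted. By uniqueness and the a priori bounds, $\phi_t\in C^2$ depends continuously on bounded sets of data, with the uniform topology for $u$ and the weak\* topology for $f$. So $a$ is measurable.

For almost every $t$ and every $m\in\mathcal S(f_t)$,
$$\int_{\Omega_t}a^{-1}:dm-d\le\int\operatorname{tr}\,dm-\int u\operatorname{tr}a.\tag{4.1}$$
On $\mathbb R^d$, the right side vanishes by Lemma 2.2(1), and the left side is nonpositive by Lemma 2.2(3) and (3.4). On the torus, equality holds because $\int D^2\phi_t:dm=\int D^2\phi_t:\sigma$.

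We also have
$$\int_0^T\!\!\int u\operatorname{tr}a<\infty,\qquad\int_s^T\!\!\int u\,|\log\det a|<\infty\qquad(0<s<T).\tag{4.2}$$
On $\mathbb R^d$ this follows from (3.17), (A1), the bound $\int u\,a^{-1}:a_0\le d$, and
$$\operatorname{tr}a\ge\log\det a\ge\log\det a_0+d-a^{-1}:a_0.$$
On the torus,
$$\int u\operatorname{tr}a=d+2\int J\cdot\nabla\phi_t\le d+C\int|J|,$$
and $a$ is bounded and uniformly elliptic on $[s,T]\times\mathbb T^d$.

### 4.2. Step (2): From the coefficient to a unique diffusion

The coefficient degenerates at the free boundary. Convexity keeps every martingale with the given marginals away from it.

**Lemma 4.1.** *Under every $P\in\mathcal M(\mu)$, almost surely $(t,X_t)\in G$ for all $t>0$.*

*Proof.* Only an interval $I$ of type (B) needs an argument. On $I$ the process $X$ is bounded, hence a martingale. Since the $\Omega_t$ are convex, it follows that they increase with $t$.

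Let $\tilde\delta_t$ be the signed distance to $\partial\Omega_t$, and put $g_t=(1-\tilde\delta_t/\varepsilon)_+$. This function is convex in $x$ and nonincreasing in $t$. Where it is positive, $u\le(K\varepsilon)^\gamma$. For $t_0<\dots<t_N$ in $I$, the sequence
$$M_k=g_{t_k}(X_{t_k})+\sum_{j<k}(g_{t_j}-g_{t_{j+1}})(X_{t_j})$$
is a nonnegative submartingale. For fixed $x$, the sum of $(g_{t_j}-g_{t_{j+1}})(x)$ over those $j$ with $x\in\Omega_{t_j}$ is at most $1$. Hence $\mathbb EM_N\le2|B_K|(K\varepsilon)^\gamma$.

Doob's inequality gives
$$P\Big(\min_k\tilde\delta_{t_k}(X_{t_k})\le\varepsilon/2\Big)\le C\varepsilon^\gamma.$$
Refine the partition and let $\varepsilon\to0$. By (2.1) and continuity, $\inf_Iv(t,X_t)>0$ almost surely. ∎

**Proposition 4.2.** *There is exactly one $P^\mu\in\mathcal M(\mu)$ with $d[X]_r=a(r,X_r)\,dr$. It is strong Markov at positive stopping times. Any $P\in\mathcal M(\mu)$ satisfying this identity on $[s,t]\subset(0,\infty)$ agrees with $P^\mu$ on $[s,t]$.*

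*Proof.* The curve $\mu$ solves $\partial_t\mu=\frac12\partial_{ij}(a^{ij}\mu)$, and $a$ is integrable by (4.2). The superposition principle [Tr, Theorem 2.5] says that such a weakly continuous solution is the marginal curve of a solution to the martingale problem. This gives existence. For the torus, apply it after embedding $\mathbb T^d$ in $\mathbb R^{2d}$.

Locally in $G$, the matrix $a$ is bounded, uniformly elliptic, and continuous in $x$ uniformly in $t$. By the Stroock–Varadhan theorem and localization [SV, Theorems 7.2.1 and 10.1.1], for each $(s,x)\in G$ there is at most one solution that starts from $(s,x)$ and stays in $G$.

Let $\tau>0$ be a finite stopping time. The conditional law of the future given $\mathcal F_\tau$ almost surely solves the martingale problem from $(\tau,X_\tau)$. By Lemma 4.1 it stays in $G$. So it is determined by $(\tau,X_\tau)$, which is the strong Markov property.

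The same argument shows that $\mu_s$ determines the law on $[s,t]$. Letting $s\downarrow0$ and using path continuity gives uniqueness. ∎

### 4.3. Step (3): Optimality and the nonlinear Markov property

*Proof of Theorem 1.1.* By (4.2), $\mathcal H_{s,t}(P^\mu)=\frac12\int_s^t\!\int u\,H(a)$ is finite.

Let $P\in\mathcal M(\mu)$ with $\mathcal H_{s,t}(P)<\infty$. Then $\mathbb E_P[\delta_{X_r}(dx)\,d[X]_r]$ is a finite matrix measure in $(r,x)$ for $r\in[s,t]$. Write its part that is absolutely continuous in time as $m_r(dx)\,dr$. For $g\in C_c^\infty$, Itô's formula gives
$$\mathbb E_P\int_s^{r}D^2g(X):d[X]=\int_s^r\!\!\int fg.$$
Differentiate in $r$, for $g$ in a countable dense set. We find that $m_r\in\mathcal S(f_r)$ for almost every $r$.

Moreover $m_r\ge\mathbb E_P[\delta_{X_r}\Sigma_r]$. So (4.1) gives
$$\int\operatorname{tr}\,dm_r\ge\int u\operatorname{tr}a+\mathbb E_P\big[a(r,X_r)^{-1}:\Sigma_r\big]-d.$$
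By (1.1),
$$2\mathcal H_{s,t}(P)\ge\int_s^t\Big(\int\operatorname{tr}\,dm_r-\mathbb E_P\log\det\Sigma_r-d\Big)dr.$$
Insert the previous bound and $\log\det\Sigma_r=\log\det a+\log\det(a^{-1}\Sigma_r)$. This proves (1.4).

Since $a^{-1}\Sigma_r$ is similar to a positive semidefinite matrix, $H(a^{-1}\Sigma_r)\ge0$, with equality only if $\Sigma_r=a$. Thus $P^\mu$ is a minimizer, and every minimizer has $\Sigma_r=a(r,X_r)$ almost everywhere. Comparing the values of (1.1) shows that a minimizer also has no singular quadratic variation on $[s,t]$. Proposition 4.2 completes the proof. ∎

*Proof of Corollary 1.2.* Write $P^\zeta=P^{\mu^\zeta}$. The matrix $a(t,\cdot)$ depends only on $u(t,\cdot)$ and $f_t$. So the coefficient of the shifted curve $\mu^\zeta_{s+\cdot}$ is $a(s+\cdot,\cdot)$. By uniqueness in Proposition 4.2, the law of $X_{s+\cdot}$ under $P^\zeta$ is $P^{\mu_s^\zeta}$. Together with the Markov property of $P^\zeta$ at time $s$, this is the nonlinear Markov property. ∎

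For an autonomous PDE, $f_t$ is determined by $u(t,\cdot)$. So (1.2) is a McKean–Vlasov equation.

**Remark 4.3.** Consider curves on $\mathbb R^d$.

1. If $d=1$, the equation $\sigma''=f_t$ has only one integrable solution. So $a=a_0$, which is Dupire's coefficient.
2. The characterization (3.4) is preserved by invertible affine maps of space and by $C^1$ time changes with positive derivative. So the selection commutes with both. In particular, it does not depend on the Euclidean structure used in (1.1).
3. If $d\ge2$ and $D^2\psi_t$ is a scalar function times the identity, that function is constant. In case (B) this contradicts $|\nabla\psi_t|\to\infty$. So in case (B) the minimizer is never isotropic for $d\ge2$.

## 5. Heat equation

Let $\mu$ solve $\partial_tu=\frac12\Delta u$ from any initial law. Brownian motion belongs to $\mathcal M(\mu)$ and has zero entropy. By Lévy's theorem it is the only such martingale. The principle therefore selects Brownian motion, whether or not $\mu$ is admissible.

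More generally, let $N$ be a bounded continuous martingale with $d[N]_t=S_t\,dt$, where $S$ is bounded and continuous. Let $\mu_t$ be the law of $N_t+W_t$ for an independent Brownian motion $W$. If $p_t$ is the heat kernel, then
$$ua_0=\mathbb E\big[(\mathrm{Id}+S_t)\,p_t(x-N_t)\big],\qquad f_t=\mathbb E\big[(\mathrm{Id}+S_t):D^2p_t(x-N_t)\big].$$
Here $\mathrm{Id}\le a_0\le C$, and $f_t>0$ for large $|x|$, locally uniformly in $t>0$. So $\mu$ is of type (W). Theorem 1.1 thus gives a canonical mimicking martingale for these Gaussian-regularized curves.

## 6. Porous medium equation

**Proposition 6.1.** *The following solutions of $\partial_tu=\Delta u^m$ with unit mass are admissible:*

1. *for $m>1$, solutions on $\mathbb R^d$ with bounded convex supports whose pressure $u^{m-1}$ is $C^2$ in $(t,x)$ up to the free boundary for $t>0$, with nonzero spatial gradient there;*
2. *for $d/(d+2)<m<1$, solutions on $\mathbb R^d$ with a bounded, compactly supported initial density;*
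3. *for $m>0$, solutions on $\mathbb T^d$ whose initial density is bounded above and away from zero.*

*Each of these classes, together with its time shifts, determines a nonlinear Markov process by Corollary 1.2.*

*Proof.* In (1) and (2), take $a_0=2u^{m-1}\mathrm{Id}$. Integrability at $t=0$ follows from $\frac d{dt}\int|x|^2u=2d\int u^m$.

(1) Take $v=u^{m-1}$. On the free boundary, $\partial_tv=\frac m{m-1}|\nabla v|^2>0$. By convexity, $(x-z)\cdot\nabla v<0$ there for any interior point $z$. Both inequalities persist nearby, which gives (B).

(2) The solution is smooth and positive. By the tail asymptotics of [CV],
$$\lambda^{2/(1-m)}u(t,\lambda x)\longrightarrow\big(c_{m,d}\,t/|x|^2\big)^{1/(1-m)}\qquad(\lambda\to\infty),$$
locally uniformly for $t>0$ and $x\ne0$. The rescaled functions solve the same equation, which is uniformly parabolic on these sets. So their time derivatives converge too. Hence $\partial_tu>0$ for large $|x|$, and $2/(1-m)>d+2$ gives (W).

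(3) By the maximum principle the equation is uniformly parabolic. The solution is smooth for $t>0$, and the energy estimate gives $J=\nabla u^m\in L^2$. ∎

Class (1) contains the Barenblatt solutions. It also contains all solutions whose initial pressure is smooth up to the boundary of its support, is nondegenerate, and has a concave square root [DHL].

All diffusion matrices for the Barenblatt solutions in [ABR] are scalar. By Remark 4.3, none of those processes is the entropy minimizer when $d\ge2$.

## 7. $p$-Laplace equation

**Proposition 7.1.** *Let $p>2$. The Barenblatt solutions of $\partial_tu=\nabla\cdot(|\nabla u|^{p-2}\nabla u)$ on $\mathbb R^d$ are admissible. So is every solution on $\mathbb T^d$ whose initial density is bounded above and away from zero. Both families determine nonlinear Markov processes by Corollary 1.2.*

*Proof.* The Barenblatt solution centred at $0$ is $u=t^{-k}g(t^{-k/d}|x|)$, where
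$$g(r)=\big(C_1-C_2\,r^{p/(p-1)}\big)_+^\gamma,\qquad\gamma=\frac{p-1}{p-2},\qquad k=\Big(p-2+\frac pd\Big)^{-1}.$$
This formula gives (A2) in case (B). Self-similarity gives $\partial_tu=-\frac k{dt}\nabla\cdot(xu)$. So the equation in (A1) holds with the coefficient of [ABR, Section 7.1], which in our normalization is
$$a_0=\frac{2k}{dt\,u(t,x)}\int_{|x|}^\infty r\,u(t,re_1)\,dr\ \mathrm{Id}.$$
This coefficient is continuous and positive on $G$, and comparable to $\delta$ near the free boundary. Also $\int u\operatorname{tr}a_0=Ct^{2k/d-1}$. This verifies (A1).

On the torus, the maximum principle preserves the bounds on $u$. The energy estimate gives $\nabla u\in L^p$, so the flux is integrable. The gradient is locally bounded for $t>0$ [DB]. Nonnegative solutions satisfy $\partial_tu\ge-u/((p-2)t)$ [BC]. Applying this to $u$ and to $\sup u(0,\cdot)-u$ gives $|\partial_tu|\le C/t$. Hence the curve is of type (T). ∎
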